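\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\title[Numerical radii of random matrices]{A Short Proof of the Numerical Radius Expansion for Non-Hermitian Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao and Cipolloni found the first two terms in the expansions of the numerical radius and the inner numerical radius of a complex random matrix with independent entries. We give a short proof of their theorem under the same assumptions. A single Lindeberg comparison, applied to the radii themselves, reduces the problem to the Ginibre ensemble. There, one bound follows by counting level crossings, and the other by interpolating to independent GUE matrices. The only deep inputs are the local semicircle law at the edge and the tail asymptotics of the largest eigenvalue of one GUE matrix. We use neither Dyson Brownian motion, nor a second moment argument, nor any comparison of rare events.
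\end{abstract}

\maketitle

\section{Introduction}

Let $B\in\CC^{N\times N}$. Its {\it numerical range} $R(B)=\{u^*Bu:\|u\|=1\}$ is a compact convex subset of the plane, see \cite[Chapter 1]{HJ}. Its {\it numerical radius} and {\it inner numerical radius} are
\[
r_+(B)=\max_{z\in R(B)}|z|,\qquad r_-(B)=\min_{z\in\partial R(B)}|z|.
\]
Both can be read off from the Hermitian matrices
\[
H_\theta(B):=\frac{e^{\ii\theta}B+e^{-\ii\theta}B^*}{\sqrt2}=\cos\theta\,H_0(B)+\sin\theta\,H_{\pi/2}(B).
\]
Indeed, if $\lambda_1$ denotes the largest eigenvalue, then $\lambda_1(H_\theta(B))/\sqrt2=\max_{z\in R(B)}\Re(e^{\ii\theta}z)$ is the support function of $R(B)$. Hence
\begin{equation}\label{radii}
\sqrt2\,r_+(B)=\max_\theta\lambda_1(H_\theta(B)),\qquad \sqrt2\,r_-(B)=\min_\theta\lambda_1(H_\theta(B)),
\end{equation}
where the second identity holds whenever its right side is positive.

We consider $N\times N$ matrices $A=(a_{ij})$ with independent complex entries, not necessarily identically distributed, such that
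\begin{equation}\label{model}
\E a_{ij}=0,\qquad \E|a_{ij}|^2=\frac1N,\qquad \E a_{ij}^2=0,\qquad \E|\sqrt N a_{ij}|^k\le C_k\quad (k\in\mathbb N).
\end{equation}
Collins, Gawron, Litvak and \.Zyczkowski \cite{CGLZ} identified the disc of radius $\sqrt2$ as the limit of the numerical range of a Ginibre matrix; other ensembles are treated in \cite{BP}. Bao and Cipolloni \cite{BC} then determined the leading correction to $r_\pm(A)$. By \eqref{radii}, this is a question about the extremes of a process with asymptotically Tracy--Widom marginals. Related questions have been studied for the minor process \cite{PZ,BCEHK} and for the Airy processes \cite{BB}.

\subsection{Main Result}

Our purpose is to give a simpler proof of the main theorem of \cite{BC}.

\begin{thm}[{\cite[Theorem 1.1]{BC}}]\label{main}
If $A$ satisfies \eqref{model}, then
\[
r_+(A)=\sqrt2+\frac{(\log N)^{2/3}}{4\sqrt2\,N^{2/3}}(1+o(1)),\qquad
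r_-(A)=\sqrt2-\frac{(\log N)^{1/3}}{2^{1/6}N^{2/3}}(1+o(1)),
\]
where the terms $o(1)$ tend to zero in probability.
\end{thm}

\begin{rem}
Apart from textbook facts, we quote only Propositions \ref{pro.tail} and \ref{pro.local} below: the tail asymptotics for the GUE, and the local law together with the location of $\lambda_1$ for a Wigner matrix. Each concerns a single Hermitian matrix. Both also underlie the proof in \cite{BC}, directly or through \cite{EX,BCEHK}. No result of \cite{BC,EX,BCEHK} is used here.
\end{rem}

\subsection{Proof Strategy}

As explained in \cite{BC}, the process $\lambda_1(H_\theta(A))$ behaves like a family of about $N^{1/6}$ independent variables. The proof in \cite{BC}, which to our knowledge is the only previous one, makes this precise through two-point estimates and the second moment method. Correlation at nearby angles comes from eigenstate thermalization or from Dyson Brownian motion. Decorrelation at distant angles comes from Bourgade's theorem on the relaxation of Dyson Brownian motion at the edge \cite{Bou}. Each estimate is then extended to general entries by a Green function comparison, and a third comparison \cite{BCEHK} supplies the one-point tails. All three involve events of very small probability, so they require the method of \cite{EX} for controlling relative errors.

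We work with the extremum itself, so that additive errors $o(1)$ suffice. There are three steps, each of which treats $r_+$ and $r_-$ together.

First, for Gaussian entries, $H_\theta(A)$ is independent of its derivative in $\theta$, a fact also used in \cite[Section 3]{BC}. A first moment bound on level crossings, in the manner of Rice \cite{Rice}, then shows that the extremes are not too far from $2$.

Second, still for Gaussian entries, we interpolate between the matrices at $N^{1/6-\varepsilon}$ angles and independent GUE matrices. This is Slepian's method \cite{Sle} with a smoothed maximum, as in \cite{Ch1}. Its cost is governed by overlaps of top eigenvectors, as in Chatterjee's work on superconcentration \cite{Ch3}. One Schur complement gives a bound on these overlaps which is good enough for all angles much larger than $N^{-1/6}$.

Third, we smooth the extremum over all angles by means of $\Tr e^{\beta H_\theta}$, and show that its law is insensitive to the distribution of the entries. Lindeberg arguments for smoothed maxima appear in \cite{Ch2}, and for eigenvalue statistics in \cite{LLM}. We use the interpolation of entry laws from \cite{KY}. That two matching moments suffice at the edge goes back to \cite{EYY}, and the idea of treating third moments by the isotropic law is found in \cite{EX}. For our observable, one contour integral provides the whole expansion.

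\subsection{Notations}

For a Hermitian $N\times N$ matrix $H$ and for $B\in\CC^{N\times N}$, put
\[
\xi(H):=N^{2/3}(\lambda_1(H)-2),\qquad M_\pm(B):=\max_{\theta}\big(\pm\xi(H_\theta(B))\big).
\]
One of the two signs is fixed throughout. We write $\|\cdot\|$ for the Euclidean and operator norms, $e_i$ for the standard basis vectors, and $E_{ij}=e_ie_j^*$. We always take $N$ large.

A {\it Wigner matrix} is a Hermitian matrix whose entries $h_{ij}$, $i\le j$, are independent and centered, with $\E|h_{ij}|^2=1/N$ and with each moment of $\sqrt N h_{ij}$ bounded by a constant. Under \eqref{model}, every $H_\theta(A)$ is a Wigner matrix, with constants independent of $\theta$. A {\it GUE matrix} has independent $\mathcal N(0,1/N)$ coordinates in any basis of the Hermitian matrices that is orthonormal for $\Tr XY$. Its eigenvalues are almost surely simple. For a GUE matrix $W$, let
\[
p_\pm(x):=\PP\big(\pm\xi(W)\ge x\big).
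\]

An event holds with {\it very high probability} if, for every $D>0$, its probability is at least $1-N^{-D}$ for large $N$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for every $\epsilon>0$, we have $|X|\le N^\epsilon Y$ with very high probability. Such bounds are uniform in all parameters that are not explicitly fixed. They are stable under products, and under sums and maxima of polynomially many terms. If $Y\ge N^{-C}$ is deterministic and $\E|X|^2\le N^C$, then $X\prec Y$ implies $\E|X|\prec Y$; see \cite[Lemma 3.2]{BEKYY}.

\subsection{Outline}

Section \ref{s.main} deduces Theorem \ref{main} from a Gaussian estimate and a comparison estimate. These are proved in Sections \ref{s.gauss} and \ref{s.comp}. Section \ref{s.disc} contains two concluding comments.

\section{Proof of Theorem \ref{main}}\label{s.main}

We begin with the two propositions to be proved in the following sections. Let $A^{\mathrm G}$ be a complex Ginibre matrix, that is, a matrix satisfying \eqref{model} with Gaussian entries.

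\begin{pro}[Gaussian case]\label{pro.gauss}
Fix $\varepsilon\in(0,1/6)$. Uniformly in $x\in\R$,
\begin{align}
\PP\big(M_\pm(A^{\mathrm G})\ge x+1\big)&\le 8N^{1/6}p_\pm(x),\label{upper}\\
\PP\big(M_\pm(A^{\mathrm G})\le x-3\big)&\le \exp\big(-N^{1/6-\varepsilon}p_\pm(x)\big)+o(1).\label{lower}
\end{align}
\end{pro}

\begin{pro}[Comparison]\label{pro.comp}
If $A$ and $A'$ both satisfy \eqref{model}, then uniformly in $x\in\R$,
\[
\PP\big(M_\pm(A)\le x-3\big)\le\PP\big(M_\pm(A')<x+3\big)+o(1).
\]
\end{pro}

Next we state the two results that we quote. The first is the GUE case of \cite[Theorems 1.1 and 1.3--1.5]{BBBK}. The right tail was obtained earlier in \cite{PZ}.

\begin{pro}[GUE tails]\label{pro.tail}
If $x=x_N\to\infty$ and $x\le N^{1/10}$, then
\[
\log p_+(x)=-\Big(\frac43+o(1)\Big)x^{3/2},\qquad \log p_-(x)=-\Big(\frac1{12}+o(1)\Big)x^3.
\]
\end{pro}

\begin{pro}[Local law at the edge]\label{pro.local}
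Let $z_0:=2+\ii N^{-2/3}$. Uniformly over Wigner matrices $H$ with given moment bounds, and over deterministic unit vectors $u,v$,
\[
\xi(H)\prec1,\qquad \big\langle u,\big((z_0-H)^{-1}-I\big)v\big\rangle\prec N^{-1/3}.
\]
\end{pro}

The first bound is the rigidity of the largest eigenvalue \cite{EYY}, stated under our assumptions at the end of \cite[Section 2.2]{BEKYY}. The second is \cite[Theorem 2.12]{BEKYY} at the point $z_0$, where the Stieltjes transform of the semicircle law equals $-1+O(N^{-1/3})$.

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
\ell_+=\tfrac14(\log N)^{2/3},\qquad \ell_-=(2\log N)^{1/3},\qquad \alpha_+=\tfrac32,\qquad\alpha_-=3.
\]
By \eqref{radii}, it suffices to show that $M_\pm(A)/\ell_\pm\to1$ in probability. Fix $c>0$ and let $x=c\,\ell_\pm$. Proposition \ref{pro.tail} gives
\[
p_\pm(x)=N^{-c^{\alpha_\pm}/6+o(1)}.
\]
If $c>1$, then Proposition \ref{pro.comp} for the pair $(A^{\mathrm G},A)$ and \eqref{upper} yield
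\[
\PP\big(M_\pm(A)\ge x+7\big)\le\PP\big(M_\pm(A^{\mathrm G})>x+1\big)+o(1)\le 8N^{1/6}p_\pm(x)+o(1)\to0.
\]
If $c<1$, choose $0<\varepsilon<(1-c^{\alpha_\pm})/6$. Proposition \ref{pro.comp} for the pair $(A,A^{\mathrm G})$ and \eqref{lower} yield
\[
\PP\big(M_\pm(A)\le x-9\big)\le\exp\big(-N^{1/6-\varepsilon}p_\pm(x)\big)+o(1)\to0.
\]
Since $\ell_\pm\to\infty$, the theorem follows.
\end{proof}

\section{Gaussian Case: Proof of Proposition \ref{pro.gauss}}\label{s.gauss}

In this section $H_\theta=H_\theta(A^{\mathrm G})$. The matrices $H_0$ and $H_{\pi/2}$ are independent GUE matrices. Thus every $H_\theta$ is a GUE matrix, corresponding coordinates of $H_\theta$ and $H_{\theta'}$ have covariance $\cos(\theta-\theta')/N$, and different coordinates are independent. In particular, $\partial_\theta H_\theta=H_{\theta+\pi/2}$ is independent of $H_\theta$.

\begin{proof}[Proof of \eqref{upper}]
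The function $f(\theta)=\pm\xi(H_\theta)$ is Lipschitz. If $f(0)<x$ and $\max f\ge x+1$, then $(f-x)_+$ has total variation at least one. Therefore
\[
\mathbf 1(\max f\ge x+1)\le\mathbf 1(f(0)\ge x)+\int_0^{2\pi}\mathbf 1(f(\theta)\ge x)\,|f'(\theta)|\,\dd\theta.
\]
For fixed $\theta$ we have almost surely $f'(\theta)=\pm N^{2/3}\langle v,H_{\theta+\pi/2}v\rangle$, where $v$ is a unit top eigenvector of $H_\theta$. Conditionally on $H_\theta$, this is a centered Gaussian variable with variance $N^{1/3}$. The expectation of the right side is therefore at most $(1+2\pi N^{1/6})p_\pm(x)$.
\end{proof}

For \eqref{lower} we need the following bound, which is proved at the end of this section.

\begin{lem}\label{lem.overlap}
Fix $\varepsilon>0$. Let $X,Y$ be independent GUE matrices, let $0\le\rho\le1-N^{-1/3+\varepsilon}$, and let $u,v$ be unit top eigenvectors of $X$ and of $\rho X+\sqrt{1-\rho^2}\,Y$. Then
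\[
|\langle u,v\rangle|^2\prec\frac{1}{N^{2/3}(1-\rho)^2}.
\]
\end{lem}

\begin{proof}[Proof of \eqref{lower}]
Let $L=\lceil N^{1/6-\varepsilon}\rceil$, and let $W_1,\dots,W_L$ be GUE matrices, independent of each other and of $A^{\mathrm G}$. For $t\in[0,1]$ and $1\le j\le L$, define
\[
K_j(t)=\sqrt t\,H_{j/L}+\sqrt{1-t}\,W_j,\qquad y_j(t)=\pm\xi(K_j(t)),
\]
and let $v_j(t)$ be a unit top eigenvector of $K_j(t)$. On $\R^L$ consider
\[
g(y)=e^{-S(y)},\qquad S(y)=\sum_{j=1}^LN^{y_j-x+1}.
\]
We have $g(y)\ge1-1/N$ if $\max_jy_j\le x-3$, and $g(y)\le e^{-N}$ if $\max_jy_j\ge x$. Hence
\[
\PP\big(M_\pm(A^{\mathrm G})\le x-3\big)\le\E g(y(1))+\frac1N,\qquad \E g(y(0))\le(1-p_\pm(x))^L+e^{-N}.
\]
It remains to show that these two expectations differ by $o(1)$.

Gaussian integration by parts gives
\begin{equation}\label{slepian}
\E g(y(1))-\E g(y(0))=\frac{N^{1/3}}2\int_0^1\sum_{j\ne k}\cos\Big(\frac{j-k}L\Big)\,
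\E\Big[\partial_j\partial_kg(y(t))\,|\langle v_j(t),v_k(t)\rangle|^2\Big]\dd t.
\end{equation}
To justify this, first replace $\lambda_1(K)$ by the smooth function $b^{-1}\log\Tr e^{bK}$, with $b>0$, whose gradient is $P(K)=e^{bK}/\Tr e^{bK}$. The only covariances that depend on $t$ are those between corresponding coordinates of $K_j$ and $K_k$ with $j\ne k$, and they equal $t\cos((j-k)/L)/N$. The usual interpolation formula therefore gives \eqref{slepian} with $\Tr P(K_j)P(K_k)$ in place of $|\langle v_j,v_k\rangle|^2$. As $b\to\infty$, we have $P(K_j)\to v_jv_j^*$ almost surely, and \eqref{slepian} follows by bounded convergence.

Direct differentiation shows that
\[
\sum_{j\ne k}|\partial_j\partial_kg|\le(\log N)^2S^2e^{-S}\le(\log N)^2.
\]
Put $\rho_*=\cos(1/L)$, so that $1-\rho_*\ge1/(3L^2)\ge N^{-1/3+\varepsilon}$. For $j\ne k$, the pair $(K_j(t),K_k(t))$ has the law of the pair in Lemma \ref{lem.overlap}, with $\rho=t\cos((j-k)/L)\in[0,t\rho_*]$. Consequently,
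\[
\E\max_{j\ne k}|\langle v_j(t),v_k(t)\rangle|^2\prec N^{-2/3}(1-t\rho_*)^{-2}.
\]
Inserting these two bounds in \eqref{slepian}, we conclude that
\[
\E g(y(1))-\E g(y(0))\prec N^{-1/3}\int_0^1\frac{\dd t}{(1-t\rho_*)^2}=\frac{N^{-1/3}}{1-\rho_*}\le N^{-\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.overlap}]
Write $\sigma=\sqrt{1-\rho^2}$, $H=\rho X+\sigma Y$ and $G=(z_0-H)^{-1}$. Note that $H$ is a GUE matrix. Keeping only the top eigenvalue in the spectral decomposition of $\Im G$, we get
\[
|\langle u,v\rangle|^2\le N^{-2/3}\big(1+\xi(H)^2\big)\,|\langle u,Gu\rangle|.
\]
Since $\xi(H)\prec1$, it suffices to prove that $\langle u,Gu\rangle\prec(1-\rho)^{-2}$.

Choose an orthonormal basis, depending only on $X$, whose first vector is $u$. In this basis $Y$ is still a GUE matrix independent of $X$, and the first column of $X$ vanishes below the diagonal. Let $\widehat H$ be $H$ with its first row and column removed, let $\widehat G=(z_0-\widehat H)^{-1}$, and let $h\in\CC^{N-1}$ be the first column of $Y$ without its first entry. Schur's formula reads
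\begin{equation}\label{schur}
\langle u,Gu\rangle^{-1}=z_0-\rho\lambda_1(X)-\sigma Y_{11}-\sigma^2\langle h,\widehat Gh\rangle.
\end{equation}

The eigenvalues $\hat\lambda_k$ of $\widehat H$ interlace those of $H$, so
\[
|\Tr\widehat G-\Tr G|\le\int_\R\frac{\dd s}{|z_0-s|^2}=\pi N^{2/3}.
\]
By Proposition \ref{pro.local} for $H$, it follows that $\Tr\widehat G=N+O_\prec(N^{2/3})$. The Gaussian vector $h$ is independent of $\widehat H$. Diagonalizing $\widehat H$ therefore produces standard exponential variables $\chi_k$, independent of each other and of $\widehat H$, such that
\[
\langle h,\widehat Gh\rangle-\frac{\Tr\widehat G}N=\frac1N\sum_k\frac{\chi_k-1}{z_0-\hat\lambda_k}
\prec\frac1N\Big(\sum_k\frac1{|z_0-\hat\lambda_k|^2}\Big)^{1/2}
=\frac{|\Im\Tr\widehat G|^{1/2}}{N^{2/3}}\prec N^{-1/3}.
\]
Here we used Bernstein's inequality conditionally on $\widehat H$. Thus $\langle h,\widehat Gh\rangle=1+O_\prec(N^{-1/3})$.

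We also have $\lambda_1(X)=2+O_\prec(N^{-2/3})$ and $Y_{11}\prec N^{-1/2}$. Since $2-2\rho-\sigma^2=(1-\rho)^2$, formula \eqref{schur} becomes
\[
\langle u,Gu\rangle^{-1}=(1-\rho)^2+O_\prec\big(N^{-2/3}+\sigma N^{-1/2}+\sigma^2N^{-1/3}\big).
\]
Finally, $\sigma^2\le2(1-\rho)$ and $1-\rho\ge N^{-1/3+\varepsilon}$, so the error is $O_\prec(N^{-\varepsilon}(1-\rho)^2)$.
\end{proof}

\section{Comparison: Proof of Proposition \ref{pro.comp}}\label{s.comp}

For Hermitian $H$, define
\[
\beta=N^{2/3}\log N,\qquad Z(H)=\Tr e^{\beta(H-2)},\qquad Q(H)=\frac{\beta e^{\beta H}}{\Tr e^{\beta H}}.
\]
Then $N^{\xi(H)}\le Z(H)\le N^{\xi(H)+1}$. The next lemma describes the effect of one entry on $Z$. Its proof is given at the end of the section.

\begin{lem}\label{lem.entry}
Let $H$ be a Wigner matrix and $Q=Q(H)$. For deterministic unit vectors $u,v$,
\begin{equation}\label{Qbound}
\langle u,Qv\rangle\prec N^{-1/3}.
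\end{equation}
Moreover, let $V=\zeta E_{ij}+\bar\zeta E_{ji}$, where $\zeta\prec N^{-1/2}$ may depend on $H$, and $i=j$ is allowed. Then
\begin{equation}\label{Zexp}
\frac{Z(H+V)}{Z(H)}=1+T_1+T_2+\Tr QV^3+O_\prec(N^{-13/6}).
\end{equation}
Here $T_k$, for $k=1,2$, is a real-valued homogeneous polynomial of degree $k$ in $(\zeta,\bar\zeta)$, whose coefficients depend only on $H,i,j$ and are bounded by $N^2$. The terms satisfy
\[
T_1\prec N^{-5/6},\qquad T_2\prec N^{-4/3},\qquad \Tr QV^3\prec N^{-11/6}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{pro.comp}]
\textbf{Smoothing.} Let $\Theta=\{2\pi k/N:1\le k\le N\}$, and define
\[
\Sigma(B)=\sum_{\theta\in\Theta}Z(H_\theta(B))^{\pm1},\qquad \Phi(B)=\exp\big(-N^{-x}\Sigma(B)\big).
\]
Let $B$ be any random matrix satisfying \eqref{model}. The function $\theta\mapsto\xi(H_\theta(B))$ has Lipschitz constant at most $N^{2/3}(\|H_0(B)\|+\|H_{\pi/2}(B)\|)$. This is $O_\prec(N^{2/3})$, by Proposition \ref{pro.local} for these two matrices and their negatives. So, with very high probability, restricting $\theta$ to $\Theta$ changes $M_\pm(B)$ by at most one, and
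\[
N^{M_\pm(B)-2}\le\Sigma(B)\le N^{M_\pm(B)+2}.
\]
It follows that
\[
\PP\big(M_\pm(B)\le x-3\big)-o(1)\le\E\Phi(B)\le\PP\big(M_\pm(B)<x+3\big)+o(1).
\]
It therefore suffices to prove that, uniformly in $x$,
\begin{equation}\label{goal}
\E\Phi(A)-\E\Phi(A')\prec N^{-1/6}.
\end{equation}

\smallskip
\textbf{Changing one entry.} Let $B$ satisfy \eqref{model}, and let $w\prec N^{-1/2}$ be a complex random variable. We can write $\Phi(B+wE_{ij})=\phi(\delta)$, where
\[
\phi(\delta)=\exp\Big(-\sum_{\theta\in\Theta}c_\theta(1+\delta_\theta)^{\pm1}\Big),\qquad c_\theta=N^{-x}Z(H_\theta(B))^{\pm1},
\]
and
\[
1+\delta_\theta=\frac{Z\big(H_\theta(B)+H_\theta(wE_{ij})\big)}{Z(H_\theta(B))}.
\]
Let $c=\sum_\theta c_\theta$. On the cube $\|\delta\|_\infty\le1/2$ in $\R^\Theta$, we have for $k=1,2,3$
\begin{equation}\label{phider}
\sum_{\theta_1,\dots,\theta_k}\Big|\frac{\partial^k\phi}{\partial\delta_{\theta_1}\cdots\partial\delta_{\theta_k}}\Big|\le C(1+c)^3e^{-c/2}\le C',
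\end{equation}
with absolute constants $C,C'$. Thus the number of angles plays no role.

Apply Lemma \ref{lem.entry} to each $H_\theta(B)$, with $\zeta=e^{\ii\theta}w/\sqrt2$, and regard $T_1,T_2$ as vectors indexed by $\theta$. Then $\|\delta\|_\infty\prec N^{-5/6}$ and $\|\delta-T_1\|_\infty\prec N^{-4/3}$. We expand $\phi$ to second order at $0$. By \eqref{phider}, the Taylor remainder is $O_\prec(N^{-5/2})$, and replacing $\delta$ by $T_1$ in the quadratic term costs $O_\prec(N^{-5/6-4/3})=O_\prec(N^{-13/6})$. Using \eqref{Zexp} in the linear term, we obtain
\begin{equation}\label{Phiexp}
\Phi(B+wE_{ij})=q_{ij}(w)+\sum_{\theta\in\Theta}\omega_\theta\Tr\big(Q_\theta H_\theta(wE_{ij})^3\big)+O_\prec(N^{-13/6}).
\end{equation}
Here $Q_\theta=Q(H_\theta(B))$ and $\omega=\nabla\phi(0)$ do not depend on $i,j,w$, and $\sum_\theta|\omega_\theta|=ce^{-c}\le1$. The term
\[
q_{ij}(w)=\phi(0)+\omega\cdot(T_1+T_2)+\tfrac12\,T_1\cdot\nabla^2\phi(0)T_1
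\]
is a polynomial of degree at most two in $(w,\bar w)$, with coefficients determined by $B$. Every term in \eqref{Phiexp} is bounded by $N^C(1+|w|)^3$, so we may take expectations when $w$ has bounded moments.

\smallskip
\textbf{Summing over the entries.} For $t\in[0,1]$, let $B=B_t=(b_{ij})$ have independent entries with laws
\[
t\,\mathrm{Law}(a_{ij})+(1-t)\,\mathrm{Law}(a'_{ij}).
\]
Then $B$ satisfies \eqref{model} uniformly in $t$. Take $A,A',B$ independent. By the product rule,
\[
\frac{\dd}{\dd t}\E\Phi(B_t)=\sum_{i,j}\E\Big[\Phi\big(B+(a_{ij}-b_{ij})E_{ij}\big)-\Phi\big(B+(a'_{ij}-b_{ij})E_{ij}\big)\Big].
\]
Insert \eqref{Phiexp} and condition on $B$. By \eqref{model}, the expectation of a polynomial of degree at most two in $(a_{ij},\bar a_{ij})$ is unchanged when $a_{ij}$ is replaced by $a'_{ij}$. Hence $q_{ij}$ cancels, and so do all terms of $H_\theta((a_{ij}-b_{ij})E_{ij})^3$ other than $H_\theta(a_{ij}E_{ij})^3$. The $N^2$ errors add up to $O_\prec(N^{-1/6})$, and we are left with
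\begin{equation}\label{deriv}
\frac{\dd}{\dd t}\E\Phi(B_t)=\E\sum_{\theta\in\Theta}\omega_\theta\Tr Q_\theta D_\theta+O_\prec(N^{-1/6}),
\end{equation}
where
\[
D_\theta=\sum_{i,j}\E\big[H_\theta(a_{ij}E_{ij})^3-H_\theta(a'_{ij}E_{ij})^3\big].
\]

The cube of $\zeta E_{ij}+\bar\zeta E_{ji}$ vanishes outside the positions $(i,j)$ and $(j,i)$. Therefore $D_\theta$ is a deterministic matrix with entries $O(N^{-3/2})$, and its columns have norm $O(N^{-1})$. By \eqref{Qbound},
\[
\Tr Q_\theta D_\theta=\sum_i\langle e_i,Q_\theta D_\theta e_i\rangle\prec N\cdot N^{-1/3}\cdot N^{-1}=N^{-1/3}.
\]
This holds simultaneously for all $\theta\in\Theta$, and $\sum_\theta|\omega_\theta|\le1$. Thus \eqref{deriv} is $O_\prec(N^{-1/6})$, and integration over $t\in[0,1]$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.entry}]
Consider the contour $\Gamma$, and the complex measure $\mu$ on it, given by
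\[
z=\lambda_1(H)+\frac{1-|s|+\ii s}{\beta}\quad(s\in\R),\qquad \dd\mu=\frac{\beta e^{\beta z}\,\dd z}{2\pi\ii\,\Tr e^{\beta H}}.
\]
This is a wedge that encloses the spectrum of $H$ and opens to the left. We have $|\dd\mu|\le e^{-|s|}\dd s$. With $G=(z-H)^{-1}$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\int\dd\mu=0,\qquad \int(G-I)\,\dd\mu=Q.
\end{equation}

We first transfer the local law from $z_0$ to $\Gamma$. All bounds below hold simultaneously for all $s$. The distance from $z$ to the spectrum is at least $\beta^{-1}\max(|s|,1-|s|)$, and $\xi(H)\prec1$. Hence
\[
\|G\|\le\frac{3\beta}{1+|s|},\qquad |z-z_0|\prec N^{-2/3}(1+|s|).
\]
In particular, $U=I+(z_0-z)G$ satisfies $\|U\|\prec1$. With $G_0=(z_0-H)^{-1}$, the resolvent identity gives
\[
G=UG_0=G_0+(z_0-z)G_0UG_0.
\]
For a deterministic unit vector $u$, Proposition \ref{pro.local} yields
\[
\|G_0u\|^2=\|G_0^*u\|^2=N^{2/3}\,|\Im\langle u,G_0u\rangle|\prec N^{1/3}.
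\]
Combining these facts, we get for deterministic unit vectors $u,v$
\begin{equation}\label{onGamma}
\|Gu\|\prec N^{1/6},\qquad \langle u,(G-I)v\rangle\prec N^{-1/3}(1+|s|).
\end{equation}
Integrating the second bound against $\mu$ proves \eqref{Qbound}.

The first bound in \eqref{onGamma} gives $\sup_\Gamma\|GV\|\prec N^{-1/3}$. In particular, this supremum is at most $1/2$ with very high probability. On that event, $z-H-tV$ is invertible for all $z\in\Gamma$ and $t\in[0,1]$, so the spectrum of $H+tV$ stays inside $\Gamma$. Cauchy's formula and the Neumann series then give
\[
\frac{\dd}{\dd t}\frac{Z(H+tV)}{Z(H)}=\int\Tr\big((z-H-tV)^{-1}V\big)\dd\mu=\sum_{k\ge1}t^{k-1}\int\Tr\big((GV)^k\big)\dd\mu.
\]
After integration in $t$,
\[
\frac{Z(H+V)}{Z(H)}=1+\sum_{k\ge1}T_k,\qquad T_k:=\frac1k\int\Tr\big((GV)^k\big)\dd\mu.
\]
For any $H$, this identity holds for all sufficiently small $\zeta$. So $T_k$ is the Taylor term of degree $k$ in $(\zeta,\bar\zeta)$ of the left side, and it is real. Since $\|G\|\le3\beta$, the coefficients of $T_1$ and $T_2$ are at most $C\beta^2\le N^2$ in absolute value.

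As $V$ has rank at most two, $|\Tr((GV)^k)|\le2\|GV\|^k$. Hence $\sum_{k\ge7}|T_k|\prec N^{-7/3}$. For $k\le6$, note that the trace involves only the entries of $G$ with both indices in $\{i,j\}$. Expanding $G=I+(G-I)$ and using \eqref{onGamma}, we find
\[
\Tr\big((GV)^k\big)=\Tr V^k+k\Tr\big((G-I)V^k\big)+O_\prec\big(N^{-2/3-k/2}(1+|s|)^k\big).
\]
By \eqref{cauchy}, the first term integrates to zero, and therefore
\[
T_k=\Tr QV^k+O_\prec(N^{-2/3-k/2}).
\]
By \eqref{Qbound}, both $\Tr QV^k$ and $T_k$ are $O_\prec(N^{-1/3-k/2})$. In particular,
\[
T_3=\Tr QV^3+O_\prec(N^{-13/6}),\qquad T_4+T_5+T_6\prec N^{-7/3}.
\]
This proves \eqref{Zexp} and the stated bounds on its terms.
\end{proof}

\section{Further discussion}\label{s.disc}

\subsection{Finer scales}

The proof of Lemma \ref{lem.entry} uses only that $N^{2/3}\le\beta\prec N^{2/3}$. Fix $K>0$, let $\kappa=(\log N)^{-K}$, and replace $\beta$ by $\beta/\kappa$ and $N^{-x}$ by $N^{-x/\kappa}$ in Section \ref{s.comp}. The same argument then gives, uniformly in $x$,
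\[
\PP\big(M_\pm(A)\le x-3\kappa\big)\le\PP\big(M_\pm(A')<x+3\kappa\big)+o(1).
\]
Thus, down to any scale $N^{-2/3}(\log N)^{-K}$, the question in \cite[Section 6.1]{BC} about further terms and fluctuations of $r_\pm(A)$ reduces to the Ginibre ensemble. We do not resolve that Gaussian question here.

\subsection{Other models}

The paper \cite{BC} also contains a separate result on elliptic matrices, whose extremes are attained near finitely many angles, and it raises the problem of real entries. Neither is treated in this note.

\end{document}
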